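\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An elementary proof of SOT-contractibility]{Unitary groups of $\mathrm{II}_1$ factors are SOT-contractible:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jekel's theorem on the contractibility of unitary groups of $\mathrm{II}_1$ factors in the strong operator topology.  We shrink the $2$-norm balls around the identity by combining a gradient step with a perturbation of small rank.  The argument uses no free probability, ultrapowers or Wasserstein distances, and it applies to every diffuse tracial von Neumann algebra, separable or not.
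\end{abstract}

\maketitle

\section{Introduction}

Unitary groups of infinite-dimensional von Neumann algebras often have much less topology than the compact groups $U(n)$.  For $B(\ell^2)$, contractibility is due to Dixmier and Douady \cite{DD} in the strong operator topology (SOT), and to Kuiper \cite{Kuiper} in the norm topology.  For a $\mathrm{II}_1$ factor, the fundamental group rules out a contraction in norm \cite{ASS}, so the question concerns the SOT.

Popa and Takesaki \cite{PT} answered it for McDuff factors and for $L(\mathbb{F}_\infty)$, and Ozawa \cite{Ozawa} for the other free group factors.  Jekel \cite{Jekel} then settled the case of an arbitrary SOT-separable $\mathrm{II}_1$ factor.  Starting from Popa's theorem on free independence in ultrapowers \cite{Popa}, he used free convolution to make all spectral measures approach the Haar measure in Wasserstein distance, and concluded by functional calculus.  We give a proof that needs only Taylor's formula, the Cauchy--Schwarz inequality and a partition of unity.  It uses neither separability nor factoriality.

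\begin{main} \label{thm: main}
Let $M$ be a diffuse von Neumann algebra with a faithful normal tracial state $\tau$, for instance any $\mathrm{II}_1$ factor.  Then $U(M)$ is contractible in the SOT.
\end{main}

The idea is to decrease the single quantity $\norm{u-1}_2$.  A gradient step lowers its square by an amount of order $\norm{\im u}_2^2$, and so it stalls at the self-adjoint unitaries.  To get past these, we also multiply by $e^{\pi i cqc^*}$, where $c = (1-u)/2$ and $q$ is a projection weakly close to a small scalar $\delta$.  This gains an amount of order $\delta \norm{u-1}_2^4$, with an error of order $\delta \norm{\im u}_2$.  The gradient step absorbs that error up to $O(\delta^2)$.  Hence each ball around $1$ can be deformed into a smaller one, and it remains to iterate.

The gradient step comes from Frankel's Morse theory for the trace function on $U(n)$ \cite{Frankel}.  From \cite{Jekel} we keep the plan of combining functional calculus with a perturbation that is asymptotically independent of $u$, but the only independence we need is $\tau(qa) \approx \tau(q)\tau(a)$, which any rapidly oscillating periodic projection in $L^\infty[0,1] \subseteq M$ provides.  Iterating a quadratic gain from rapid oscillations is in the spirit of Nash \cite{Nash}.  The way we choose a parameter continuously in Lemma \ref{lem: shrink} is standard, and also appears in Ozawa's construction of cross sections \cite{Ozawa}.

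As in \cite{Jekel}, the case of a general von Neumann algebra $M$ follows, now with no separability hypothesis.  By the type decomposition \cite[Chapter V]{Takesaki}, $M$ is a direct product of matrix algebras, diffuse algebras with faithful normal tracial states, and a properly infinite algebra $N$, any of which may be absent.  Its unitary group is the corresponding topological product.  Theorem \ref{thm: main} handles the diffuse tracial summands.  For $N \cong N \mathbin{\overline{\otimes}} B(L^2[0,1])$ one uses the homotopy of \cite{DD}: if $S_t$ is the rescaling isometry of $L^2[0,1]$ onto $L^2[0,t]$, then $1 + S_t(u-1)S_t^*$ is jointly SOT-continuous for $0 < t \leq 1$, equals $u$ at $t = 1$, and tends strongly to $1$ as $t \to 0$, uniformly in $u$.  Since no $U(n)$ is contractible, this proves the following extension of Jekel's second theorem.

\begin{main}
Let $M$ be any von Neumann algebra, and let $(M_{n_j}(\C))_{j \in J}$ be its direct summands that are matrix algebras.  Then $U(M)$ with the SOT is homotopy equivalent to $\prod_{j \in J} U(n_j)$, and it is contractible exactly when $J$ is empty.
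\end{main}

\section{Preliminaries}

From now on $(M,\tau)$ is as in Theorem \ref{thm: main}.  Continuity refers to the norm $\norm{a}_2 = \tau(a^*a)^{1/2}$, which induces the SOT on bounded sets.  For $u \in U(M)$, put
\[
L(u) = 1 - \re \tau(u) = \tfrac12 \norm{u-1}_2^2.
\]
This function is $1$-Lipschitz, with values in $[0,2]$.  For self-adjoint $a, b \in M$, the formula $e^{ia} - e^{ib} = i\int_0^1 e^{isa}(a-b)e^{i(1-s)b}\,ds$ gives
\begin{equation} \label{eq: exp}
\norm{e^{ia} - e^{ib}}_2 \leq \norm{a-b}_2.
\end{equation}
Diffuseness enters only through the following form of Fej\'er's lemma on periodic functions.

\begin{fact} \label{fact: projections}
For each $\delta \in (0,1)$, there is a continuous path $(q_t)_{t \geq 1}$ of nonzero projections in $M$ such that $\lim_{t \to \infty} \tau(q_t a) = \delta\, \tau(a)$ for all $a \in M$.
\end{fact}

\begin{proof}
Being diffuse, $M$ contains a unital copy of $L^\infty[0,1]$ on which $\tau$ is the Lebesgue integral.  Let $q_t$ be the indicator function of $\{x \in [0,1] : tx - \lfloor tx \rfloor < \delta\}$.  This path is continuous by dominated convergence.  Since $q_t$ has period $1/t$ and mean $\delta$ over each period, $\int_I q_t \to \delta |I|$ for every interval $I \subseteq [0,1]$.  Thus $q_t \to \delta 1$ weakly in $L^2[0,1]$, and hence weakly in the larger Hilbert space $L^2(M,\tau)$.
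\end{proof}

\section{Proof of the main theorem}

We begin with the deformation and the estimate on which the proof rests.

\begin{lem} \label{lem: descent}
Let $\delta$ and $(q_t)_{t \geq 1}$ be as in Fact \ref{fact: projections}.  For $s \in [0,1]$, $t \geq 1$ and $u \in U(M)$, define
\[
F_{s,t}(u) = u\, e^{-isy}\, e^{\pi i s\, c q_t c^*}, \qquad \text{where } y = \frac{u - u^*}{2i} \text{ and } c = \frac{1-u}{2}.
\]
\begin{enumerate}[(1)]
\item The unitary $F_{s,t}(u)$ is jointly continuous in $(s,t,u)$.  Each map $F_{s,t}$ is $6$-Lipschitz and fixes $1$.
\item For every $u \in U(M)$,
\[
\limsup_{t \to \infty} L(F_{1,t}(u)) \leq L(u) - \tfrac12 \delta L(u)^2 + 2\pi^2 \delta^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\norm{c} \leq 1$, both $y$ and $cq_tc^*$ are $1$-Lipschitz functions of $u$.  They are jointly continuous in $(t,u)$ and vanish at $u = 1$.  By \eqref{eq: exp}, the claim follows, with Lipschitz constant $1 + 1 + \pi < 6$.

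(2) Write $q = q_t$, $h = cqc^*$, $v = ue^{-iy}$ and $w = e^{\pi i h}$, so that $F_{1,t}(u) = vw$.  Expanding the product $(1+v)(w-1)$ shows that
\begin{equation} \label{eq: split}
L(vw) = L(v) - L(w) - \re \tau\big((1+v)(w-1)\big).
\end{equation}
We estimate the three terms in turn.

First, Taylor's formula gives $\cos(\theta - \sin\theta) \geq \cos\theta + \frac12 \sin^2\theta$ for real $\theta$.  By functional calculus for $u$,
\begin{equation} \label{eq: gradient}
L(v) \leq L(u) - \tfrac12 \norm{y}_2^2.
\end{equation}

Second, $0 \leq h \leq 1$, and $1 - \cos \pi x = 2\sin^2(\pi x/2) \geq 2x^2$ for $x \in [0,1]$.  Applying the Cauchy--Schwarz inequality to $qc^*cq$ and $q$, and then letting $t \to \infty$, we get
\begin{equation} \label{eq: gain}
L(w) \geq 2\tau(h^2) = 2\norm{qc^*cq}_2^2 \geq \frac{2\,\tau(qc^*c)^2}{\tau(q)} \longrightarrow 2\delta\, \tau(c^*c)^2 = \tfrac12 \delta L(u)^2.
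\end{equation}

Third, in the commutative algebra $\mathrm{C}^*(u)$ we have $|(1+u)c| = |y|$ and $|v - u| \leq |y|$, and therefore $|(1+v)c|^2 \leq 4y^2$.  Also, $w - 1 = hb$, where $b = \pi i \int_0^1 e^{\pi i xh}\,dx$ has norm at most $\pi$.  By the Cauchy--Schwarz inequality again,
\begin{equation} \label{eq: error}
\begin{aligned}
\big|\tau\big((1+v)(w-1)\big)\big| &\leq \norm{(1+v)cq}_2 \norm{qc^*b}_2 \\
&\leq 2\pi\, \tau(qy^2)^{1/2}\, \tau(q)^{1/2} \longrightarrow 2\pi\delta \norm{y}_2.
\end{aligned}
\end{equation}

Now substitute \eqref{eq: gradient}, \eqref{eq: gain} and \eqref{eq: error} into \eqref{eq: split}, and use $2\pi\delta\norm{y}_2 - \frac12 \norm{y}_2^2 \leq 2\pi^2\delta^2$.
\end{proof}

Next we let $t$ depend on $u$, in order to deform the ball $B_r = \{u \in U(M) : L(u) \leq r\}$ into a smaller one.

\begin{lem} \label{lem: shrink}
Let $0 < r \leq 2$ and $r' = r - r^4/320$.  There is a continuous map $H: [0,1] \times B_r \to B_{36r}$ such that $H(0,u) = u$ and $H(1,u) \in B_{r'}$ for all $u \in B_r$.
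\end{lem}

\begin{proof}
Apply Lemma \ref{lem: descent} with $\delta = r^2/80$.  The function $x - \frac12\delta x^2$ is increasing on $[0,2]$ and $2\pi^2 < 20$, so every $u \in B_r$ satisfies
\[
\limsup_{t \to \infty} L(F_{1,t}(u)) < r - \tfrac12 \delta r^2 + 20\delta^2 = r'.
\]
Hence the sets
\[
O_n = \Big\{u \in B_r : \sup_{t \geq n} L(F_{1,t}(u)) < r'\Big\}, \qquad n = 1, 2, \dots,
\]
cover $B_r$.  They are open in $B_r$, because the supremum is a $6$-Lipschitz function of $u$.  Since $B_r$ is a metric space, it has a locally finite partition of unity $(\varphi_n)_{n \geq 1}$ with $\varphi_n$ supported in $O_n$.  Define continuous maps
\[
T(u) = \sum_{n \geq 1} n\,\varphi_n(u), \qquad H(s,u) = F_{s,T(u)}(u).
\]
Clearly $H(0,u) = u$.  Lemma \ref{lem: descent}(1) gives $\norm{H(s,u) - 1}_2 \leq 6\norm{u-1}_2$, so $H$ takes values in $B_{36r}$.  Finally, if $n$ is the least index with $\varphi_n(u) > 0$, then $u \in O_n$ and $T(u) \geq n$, so that $H(1,u) \in B_{r'}$.
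\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $r_0 = 2$ and $r_{n+1} = r_n - r_n^4/320$.  This sequence is positive and decreasing, and the recursion forces its limit to be $0$.  Let $H_n$ be the homotopy from Lemma \ref{lem: shrink} for $r = r_n$.  Starting from $B_{r_0} = U(M)$, we run these homotopies one after another:
\[
K(0,u) = u, \qquad K(n+s,u) = H_n(s,K(n,u)) \quad \text{for } n = 0, 1, \dots \text{ and } s \in [0,1].
\]
By induction $K(n,u) \in B_{r_n}$, so $K$ is well defined and continuous on $[0,\infty) \times U(M)$.  For $t \geq n$ we have $L(K(t,u)) \leq 36 r_n$.  Thus $K(t,u) \to 1$ as $t \to \infty$, uniformly in $u$.  With $K(\infty,u) = 1$, the map $K: [0,\infty] \times U(M) \to U(M)$ is therefore continuous, and it contracts $U(M)$ to the point $1$.
\end{proof}

\end{document}
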